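\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\wt}[1]{{\langle #1\rangle}}
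\newcommand{\defi}[1]{{\bfseries\sffamily #1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Kos}{Kos}

\title[Determinantal Rings in Positive Characteristic]{Poincar\'e Series of Determinantal Rings\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam, VandeBogert, and Weyman showed in characteristic zero that the Tor algebra of a determinantal ring is Koszul for the strand grading, and deduced a formula for the Poincar\'e series of the residue field. We prove both statements for the $r\times r$ minors of a generic $n\times m$ matrix, $r\ge3$, in every characteristic $p>\min(m,n)-r$, and for symmetric minors and Pfaffians under bounds of the same kind. The generic bound is optimal for odd primes: Koszulity fails for every odd $p\le\min(m,n)-r$, and the formula fails if in addition $p\le r$. The proof is an induction on the number of columns and needs no straightening law.
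\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Poincar\'e series problem in positive characteristic}

Let $\bk$ be a field of characteristic $p$; we put $p=\infty$ in characteristic zero. Let $V,W$ be vector spaces of dimensions $n\le m$, let $r\ge3$, and let $R=S/I$, with $I\ne0$, be one of the following rings.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Family & $S$ & generators of $I$ & $\delta$\\\hline
Generic & $\Sym(V\otimes W)$ & $r\times r$ minors & $n-r$\\
Symmetric & $\Sym(\Sym^2V)$ & $r\times r$ minors & $\max(2,\,n-r+1)$\\
Pfaffian & $\Sym(\bw^2V)$ & $2r\times2r$ Pfaffians & $n-2r$
\end{tabular}
\end{center}
Write $T_{i,j}=\Tor_i^S(R,\bk)_j$ for the components of the Tor algebra $T$, and
\[
\rP^R_\bk(t)=\sum_{i\ge0}\dim_\bk\Tor^R_i(\bk,\bk)\,t^i .
\]
Avramov raised the problem of computing this series for the generic family~\cite{Av1}. Sam, VandeBogert, and Weyman solved it for all three families in characteristic zero~\cite{SVW}. Our main result extends their formula to an explicit range of characteristics.

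\begin{theorem}\label{thm:main}
If $p>\delta$, then
\begin{equation}\label{eq:formula}
\rP^R_\bk(t)=\frac{(1+t)^{\dim_\bk S_1}}
{\displaystyle\sum_{i,d\ge0}(-1)^d\,(\dim_\bk T_{i,\,i+(r-1)d})\,t^{i+d}},
\end{equation}
and this series is the same as in characteristic zero.
\end{theorem}

It is observed in~\cite{SVW} that \eqref{eq:formula} persists in sufficiently large characteristic. The straightening law used there is established for a shape $\lambda$ when $p>|\lambda|$, and already for a square matrix the shapes have up to $n(n-r+1)$ boxes. The bound $\delta$ is linear in the corank. It does not grow when $r$ and the matrix grow together, and it does not depend on $m$. We omit $r=2$, since then $R$ is Koszul and \eqref{eq:formula} holds over every field.

\begin{example}
For the $3\times3$ minors of a generic $5\times m$ matrix, Theorem~\ref{thm:main} applies to all $m\ge5$ and all $p\ge3$. In particular, the series
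\[
\frac{(1+t)^{25}}{1-100t^2-450t^3-828t^4-700t^5+700t^7+828t^8+450t^9+100t^{10}-t^{12}}
\]
found in~\cite{SVW} for $m=5$ is valid in every odd characteristic. For submaximal minors of an $n\times m$ matrix there is no restriction on $\bk$.
\end{example}

The \defi{strand degree} of $T_{i,j}$ is $(j-i)/(r-1)$. As in~\cite{SVW}, the formula comes from a statement about the multiplication on $T$.

\begin{theorem}\label{thm:structure}
If $p>\delta$, then $T$ is generated in strand degree one, is Koszul for the strand grading, and has the same bigraded dimensions as in characteristic zero.
\end{theorem}

For the generic family, the bound cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $R$ belong to the generic family, and let $p$ be an odd prime.
\begin{enumerate}[\rm (1)]
\item $T$ is Koszul for the strand grading if and only if $p>n-r$.
\item Assume $p\le r$ or $n\le2r$. Then \eqref{eq:formula} holds if and only if $p>n-r$. Likewise, $\rP^R_\bk(t)$ equals the characteristic zero series if and only if $p>n-r$.
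\end{enumerate}
\end{theorem}

For example, for the $3\times3$ minors of a $6\times6$ matrix, \eqref{eq:formula} is true for $p\ge5$ and false for $p=3$.

Some cases remain open. For the generic family we do not decide \eqref{eq:formula} when $r<p\le n-r$ or when $p=2\le n-r$. We do not know whether the symmetric and Pfaffian bounds are optimal, or whether $\rP^R_\bk(t)$ is rational when \eqref{eq:formula} fails.

\subsection{Adding one column at a time}

The proof in~\cite{SVW} splits $T$ into irreducible representations and degenerates it to an algebra of hook Schur functors. In our range of characteristics such a splitting is not available. We instead regard the Tor algebra of a matrix as a module over the Tor algebra of the matrix with one column removed, and bound the regularity of this module.

This requires the strand degree to make sense on complexes, and not just on their homology. To arrange this we add $N\gg0$ rows and columns and raise the rank by $N$. The strands then move so far apart that internal degree alone separates them. The original ring reappears as a transverse slice at a matrix of rank $N$. The steps are:
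\begin{enumerate}
\item construct from the enlarged matrix a differential graded algebra $A$ with a strand grading, together with an exact functor to $A$-modules;
\item use Eagon--Northcott complexes to show that adding a column gives an extension of $A$ of regularity at most one;
\item deduce that $\rH(A)$ is Koszul, and recover $T$ from it.
\end{enumerate}
For $p=\infty$ this is a new proof of the two theorems of~\cite{SVW} mentioned above.

\subsection{Related work}

Avramov treated maximal minors and the submaximal minors of a square matrix~\cite{Av1}. The groups $T_{i,j}$ in characteristic zero are due to Lascoux~\cite{La} and to J\'ozefiak, Pragacz, and Weyman~\cite{JPW}. Hashimoto discovered that they depend on the characteristic~\cite{Ha1}; his extra third syzygy is the case $p=3$ of Lemma~\ref{lem:extra}. The statements about Betti numbers in this paper are auxiliary, since Betti numbers in general determine neither the multiplication on $T$ nor $\rP^R_\bk(t)$.

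From~\cite{SVW} we take the passage from Koszulity to \eqref{eq:formula}, and the idea of treating symmetric minors through the double cover studied in~\cite[\S4.1]{SS}. Schur complements are used in~\cite{SVW} to compare products in $T$ for different $r$. Our cohomology calculations follow the Kempf--Lascoux--Weyman method~\cite{We}, and the complexes of \S\S\ref{sec:generic}--\ref{sec:forms} are variants of the Eagon--Northcott family~\cite[\S A2.6]{Ei}. Lemma~\ref{lem:reg}(2) is a differential graded form of a standard change of rings inequality for Koszul algebras; compare~\cite[Chapter~2, \S5]{PP}.

\subsection{Organization}

Section~\ref{sec:background} collects background on Weyl functors and regularity. Section~\ref{sec:stab} constructs the algebra $A$. Theorems~\ref{thm:main} and~\ref{thm:structure} are proved for the generic family in Section~\ref{sec:generic} and for the other two in Section~\ref{sec:forms}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

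\section{Background}\label{sec:background}

After extending scalars, $\bk$ is algebraically closed. Complexes are graded homologically, with $M[1]_i=M_{i-1}$, and all direct images are derived. A complex is \defi{built from} a list of complexes if it is obtained from them by finitely many extensions in the derived category, with no further shifts.

\subsection{Schur and Weyl functors}

We write $\Gamma^a$ for divided powers, $\nabla_\lambda$ for the Schur functor with $\nabla_{(a)}=\Sym^a$, and $\Delta_\lambda(V)=\nabla_\lambda(V^*)^*$ for the Weyl functor. Twisting by determinants extends these to weights with negative entries. The \defi{rank} of a partition is the side of its Durfee square. We use the following standard facts~\cite{Ja,We}.

\begin{enumerate}
\item[(K)] Let $\tau$ be a Grassmann bundle of a vector bundle $\cV$, with tautological subbundle $\cS$ and quotient $\cQ$. If the concatenation $(\alpha,\beta)$ is weakly decreasing, then Kempf vanishing and Serre duality give
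\[
\tau_*(\nabla_\alpha\cQ\otimes\nabla_\beta\cS)=\nabla_{(\alpha,\beta)}\cV,\qquad
\tau_*(\Delta_\alpha\cS\otimes\Delta_\beta\cQ\otimes\omega_\tau)=\Delta_{(\alpha,\beta)}\cV[-\dim\tau].
\]
Both direct images vanish if $(\alpha,\beta)$ contains consecutive entries $(x^t,x+e)$ or $(x-e,x^t)$ with $1\le e\le t$, because $\cO(-e)$ has no cohomology on $\mathbb P^t$.

\item[(W)] Tensor products preserve Weyl filtrations and good filtrations, and the factors are given by the Littlewood--Richardson rule. Every polynomial representation has a finite left resolution by polynomial representations with Weyl filtrations. The module $\nabla_\lambda$ has a finite left resolution by tilting modules whose indecomposable summands occur in tensor products of at most $\lambda_1$ exterior powers.

\item[(H)] If all hook lengths of $\lambda$ are less than $p$, then $\Delta_\lambda\cong\nabla_\lambda$. Indeed, $\lambda$ is a $p$-core, so it is alone in its block of the Schur algebra~\cite{Do}.
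\end{enumerate}

For a complex $[\cV\to\cV']$ of vector bundles in degrees $0,-1$, set
\[
\Gamma^a[\cV\to\cV']=[\Gamma^a\cV\to\Gamma^{a-1}\cV\otimes\cV'\to\cdots\to\bw^a\cV'],
\]
in degrees $0,\dots,-a$; it is zero for $a<0$. If $\cV\to\cV'$ is surjective, this complex resolves $\Gamma^a$ of the kernel, in every characteristic. For $a<p$, the powers $\Gamma^a=\Sym^a$ and $\bw^a$ of any bounded complex of vector bundles are summands of its tensor power, so they preserve quasi-isomorphisms.

\subsection{Regularity and Poincar\'e series}

Fix a number $\ell>0$. A \defi{weighted algebra} is a strictly graded-commutative differential graded $\bk$-algebra $A$ carrying, besides the homological degree $i$, an internal degree $j$ and a \defi{weight} $d\in\mathbb Z_{\ge0}$. The differential preserves $j$ and $d$, and the weight zero part $A_{\wt0}$ is $\bk$. Modules carry the same three gradings, with weights bounded below.

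The \defi{level} of an element is
\[
j-i-(\ell-1)d .
\]
Level is additive, the differential raises it by one, and the shift $[1]$ lowers it by one. Define $\reg_AM$ to be the supremum of the levels occurring in $\rH(M\otimes^{\mathrm L}_A\bk)$. Upper bounds on regularity pass to extensions. We call $A$ \defi{pure} if $j-i=\ell d$ on $\rH(A)$, that is, if homology of weight $d$ has level $d$.

\begin{lemma}\label{lem:reg}
Let $A$ be a weighted algebra.
\begin{enumerate}[\rm (1)]
\item If $\reg_A\bk\le0$, then $\reg_AM$ is at most the top level of $\rH(M)$, and $j-i\le\ell d$ on $\rH(A)$.
\item If $A\to A^+$ is a map of weighted algebras with $\reg_AA^+\le1$, then $\reg_{A^+}M\le\reg_AM$ for every $A^+$-module $M$.
\item If $A$ is pure and $\reg_A\bk\le0$, then $\rH(A)$ is Koszul for the weight grading.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filtering $M$ by weight gives complexes of trivial modules, which proves the first claim. For the second, use induction on $d\ge1$. The reduced bar complex in weight $d$ has homology of level $\le0$ and contains the subcomplex $A_{\wt d}[1]$. By induction the quotient has homology of level $\le d-2$. So the homology of $A_{\wt d}[1]$ has level $\le d-1$.

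(2) Let $A\langle X\rangle$ be a Tate resolution of $\bk$ with variables of positive weight, and put $C=A^+\otimes_AA\langle X\rangle$. Then $M\otimes_{A^+}C$ represents $M\otimes_A^{\mathrm L}\bk$, and
\[
M\otimes^{\mathrm L}_{A^+}\bk\simeq(M\otimes_{A^+}C)\otimes^{\mathrm L}_C\bk .
\]
The bar complex for the right side has terms $(M\otimes_{A^+}C)\otimes_\bk(C_{\wt{>0}}[1])^{\otimes t}$. The homology of $C_{\wt{>0}}[1]$ has level $\le0$, which gives the bound.

(3) In the bar spectral sequence, the weight $d$ part of $\Tor_t^{\rH(A)}(\bk,\bk)$ has level $d-t$. A higher differential lowers $t$ by at least two and raises level by one, so it vanishes. Hence these groups are zero for $d>t$.
\end{proof}

The next result is~\cite[Proposition~2.2.1]{SVW}, which is proved over any field. It reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:structure}.

\begin{proposition}\label{prop:EM}
If $T$ is Koszul for the strand grading, then the Eilenberg--Moore spectral sequence
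$\bw^\bullet S_1\otimes\Tor^T(\bk,\bk)\Rightarrow\Tor^R(\bk,\bk)$
degenerates and \eqref{eq:formula} holds.
\end{proposition}

\section{Separating the Strands}\label{sec:stab}

This section attaches a weighted algebra $A$ to each determinantal ring and reduces Theorem~\ref{thm:structure} to properties of $A$. We allow $I=0$, which will start our inductions.

\subsection{Enlarging the matrix}

In \S\S\ref{sec:stab}--\ref{sec:forms} the original objects are denoted $V^\circ,W^\circ,S^\circ,R^\circ$, and $T$ remains the Tor algebra of $R^\circ$. Let $N$ be a large even integer. Put $V=V^\circ\oplus V'$ and $W=W^\circ\oplus W'$ with $\dim V'=\dim W'=N$, and let $S\to R$ be the determinantal ring on these spaces with the following rank bound.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Family & $\ell$ & $\ell_N$ & rank bound\\\hline
Generic & $r-1$ & $\ell+N$ & $\ell_N$\\
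Symmetric & $(r-1)/2$ & $\ell+N/2$ & $2\ell_N$\\
Pfaffian & $r-1$ & $\ell+N/2$ & $2\ell_N$
\end{tabular}
\end{center}
In the generic and Pfaffian cases put $B=R$. In the symmetric case put $B=\Sym(V\otimes E)^{\mathbf{SO}(E)}$, where $E$ is an orthogonal space of dimension $2\ell_N$. Since then $p\ne2$, the ring $R$ is the subring of $\mathbf O(E)$-invariants and a direct summand of $B$. The torus characters of $R$ and $B$ do not depend on the field, and $S\to B$ is bijective in degrees below $\ell_N$; see~\cite{DP}.

We use two gradings. In the generic case $W$ has \defi{total degree} $1$, the summands $W^\circ,W'$ have \defi{internal degrees} $1,0$, and $V$ has both degrees $0$. In the other cases $V$ has total degree $\frac12$, and $V^\circ,V'$ have internal degrees $\frac12,0$. So total degree is the usual grading on $S$. All modules and maps respect both gradings.

Let $\xi$ be a matrix whose new $N\times N$ corner is invertible and whose other entries are zero. For a complex $P$ of free $S$-modules, $P(\xi)$ denotes its fiber at $\xi$. It retains the internal grading.

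From now on every object is a sequence of objects indexed by $N$, all other parameters being fixed. Implied constants do not depend on $N$, and each assertion is made for all sufficiently large $N$.

\begin{definition}
A complex $M$ of $B$-modules with bounded, finitely generated homology is \defi{tame} if there is a constant $\kappa$ such that every total degree occurring in $\Tor^S(M,\bk)$ is within $\kappa$ of one of $0,\ell_N,\dots,\kappa\ell_N$.
\end{definition}

Tameness passes to extensions, shifts, and summands.

Let $K$ be the Koszul complex on the elements $x-x(\xi)$, where $x$ runs over the variables of $S$, and give each exterior generator the degrees of its variable. The differential of $K(M)=K\otimes_SM$ preserves internal degree and does not raise total degree. So $K(M)$ is filtered by the subcomplexes $K(M)_{\le a}$ of total degree at most $a$. The associated graded complex is the ordinary Koszul complex of $M$. Put $\theta=\ell_N+\sqrt N$ and
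\[
\Phi_b(M)=\bigoplus_{d\in\mathbb Z}K(M)_{\le d\theta+b}\big/K(M)_{\le(d-1)\theta+b},\qquad
A=\Phi_0(B),\qquad\Phi=\Phi_{\theta/2},
\]
where the $d$th summand has weight $d$. Then $A$ is a weighted algebra and each $\Phi_b(M)$ is an $A$-module. The functor $\Phi$ is exact and preserves quasi-isomorphisms, so it takes triangles to triangles.

\begin{lemma}\label{lem:windows}
Suppose that $B$ and $M$ are tame.
\begin{enumerate}[\rm (1)]
\item $\Phi(B)\simeq A$.
\item Let $\bF$ be the minimal $S$-free resolution of $M$, and $\bF_{\wt d}$ its subquotient on the generators of total degree $d\ell_N+O(1)$. Then $\Phi(M)_{\wt d}\simeq\bF_{\wt d}(\xi)$.
\item Let $P$ be a bounded complex of finite free $S$-modules whose generators have total degree $d\ell_N+O(1)$, for a fixed $d\ge0$. Then $P\otimes_SM$ is tame, and
\[
\Phi(P\otimes_SM)\simeq\rH(P(\xi))\otimes_\bk\Phi(M)
\]
as $A$-modules, where $\rH(P(\xi))$ is given weight $d$.
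\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $K(M)_{\le a}\subseteq K(M)_{\le a'}$ is a quasi-isomorphism if $\Tor^S(M,\bk)$ vanishes in the total degrees of $(a,a']$. By tameness this holds for every interval $(e\theta+\theta/4,\,e\theta+3\theta/4]$ with $e\in\mathbb Z$. For $M=B$ it also holds for $(e\theta,\,e\theta+\theta/2]$; when $e=0$ this uses that $S\to B$ is bijective in low degrees. This proves (1), and shows that $\Phi_{\theta/4}(M)\simeq\Phi(M)$.

Filter the fiber of a free complex by the total degrees of the generators. The evaluation map $K(\bF)\to\bF(\xi)$ is filtered, and it is a quasi-isomorphism on associated graded complexes. This proves (2).

For (3), the same observation shows that each map $K(P)_{\le a}\to P(\xi)_{\le a}$ is a surjective quasi-isomorphism. Proceeding upward in $a$, choose compatible chain sections. They extend to a filtered $K$-linear chain map $K\otimes_\bk P(\xi)\to K(P)$. Its associated graded map is a map of free modules which is the identity modulo the augmentation ideal, so it is a filtered isomorphism. Tensoring with $M$ gives a filtered isomorphism $P(\xi)\otimes_\bk K(M)\cong K(P\otimes_SM)$ of $K(B)$-modules. It restricts to inclusions
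\[
P(\xi)\otimes_\bk K(M)_{\le e\theta+\theta/4}\subseteq K(P\otimes_SM)_{\le(e+d)\theta+\theta/2}.
\]
Each quotient is filtered by shifts of components of the ordinary Koszul complex of $M$ with total degree in $(e\theta+\theta/4,\,e\theta+3\theta/4]$, so it is acyclic. Thus $P(\xi)\otimes_\bk\Phi_{\theta/4}(M)\simeq\Phi(P\otimes_SM)$. Tameness of $P\otimes_SM$ is clear.
\end{proof}

Suppose that we add a basis vector to $W^\circ$ in the generic case, or to $V^\circ$ otherwise, keeping the rank bound, $\xi$, and $\theta$. Mark the new objects by $+$, and let $y$ be the list of new variables. These vanish at $\xi$. Hence there is a map $A\to A^+$, and for every complex $M$ of $B^+$-modules
\begin{equation}\label{eq:column}
\Phi^+(M)=\Phi(\Kos(y;M))\qquad\text{as $A$-modules.}
\end{equation}

\subsection{Returning to the original ring}

\begin{proposition}\label{prop:descent}
Suppose that, both over $\bk$ and in characteristic zero, $B$ is tame, $A$ is pure, and $\reg_A\bk\le0$. Then the conclusion of Theorem~\ref{thm:structure} holds for $T$.
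\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reg}(3), $\rH(A)$ is Koszul. The subalgebra $A'=\Phi_0(R)$ is a direct summand of $A$, so it is pure. For fixed $j$ and $d$, the homology of $A$ or $A'$ lies in a single homological degree. Its dimension is therefore determined by an Euler characteristic and does not depend on the field.

We have $A'=A$ except in the symmetric case. There, in characteristic zero, $\Tor^S(B,\bk)$ is a sum of Schur modules indexed by self-conjugate partitions, those of rank $d$ having total degree $d\ell_N+O(1)$, and $\Tor^S(R,\bk)$ is the part with $d$ even~\cite{JPW}, \cite[\S7.1]{SVW}. By Lemma~\ref{lem:windows} and the independence of the field, $\rH(A')$ is the second Veronese subalgebra of $\rH(A)$. So in all cases $\rH(A')$ is Koszul~\cite[Chapter~3, \S2]{PP}, with generators in $j-i=r-1$.

After inverting the determinant of the new corner, the Schur complement defines a flat map from $S^\circ$ to this localization of $S$. It preserves internal degree, carries the ideal of $R^\circ$ to a generating set of the ideal of $R$, and sends $\xi$ to the origin. Hence $\rH(K(R))\cong T$ as bigraded algebras.

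The filtration of $K(R)$ by the subcomplexes $K(R)_{\le d\theta}$ gives a multiplicative spectral sequence from $\rH(A')$ to $T$. Its differentials raise $j-i$ by one, so they vanish because $r-1\ge2$. The $d$th graded piece of $T$ lies in $j-i=\ell d$. The filtration on $T$ is therefore split by its strand grading, and $T\cong\rH(A')$.
\end{proof}

\section{Generic Determinantal Rings}\label{sec:generic}

This section verifies the hypotheses of Proposition~\ref{prop:descent} for the generic family. Write $s=\ell_N$, $\dim V=s+c$, and $\dim W=s+c'$. The numbers $c\ge1$ and $c'\ge0$ do not depend on $N$, and the hypothesis $p>\delta$ reads $c\le p$. We do not assume $c\le c'$.

\subsection{Cohomology of Weyl functors}

Let $0\to\cR\to V\to\cQ\to0$ be the tautological sequence on $\Gr(c,V)$, with $\cR$ of rank $c$. Call a partition $\lambda$ with at most $c$ parts \defi{admissible} for $c$ if either $c\le p$, or $c=p+1$ and $\lambda_c\ge1$. Adding boxes preserves admissibility. The next two lemmas hold for arbitrary $c$ and $s$.

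\begin{lemma}\label{lem:bott}
Let $s\ge1$, and let $\lambda$ be admissible of rank $d$. Then $\rH^q(\Gr(c,V),\Delta_\lambda\cR)=0$ for $q\ne sd$. If $d\ge1$ and $\lambda_d<s+d$, then all cohomology vanishes.
\end{lemma}

\begin{proof}
Write $\lambda=(\alpha,\beta)$ with $\alpha$ of length $d$, and put $\gamma=(d-\lambda_c,\dots,d-\lambda_{d+1})$. This partition fits in a $(c-d)\times d$ rectangle, and in a $(c-d)\times(d-1)$ rectangle if $\lambda_c\ge1$. Its hook lengths are therefore less than $p$, and $\Delta_\gamma\cong\nabla_\gamma$ by (H).

Consider flags $\cS\subset\cR$ with $\cS$ of rank $d$. By (K), $\Delta_\lambda\cR[-d(c-d)]$ is the direct image of
\[
\Delta_\alpha\cS\otimes(\det\cS)^{c-d}\otimes\Delta_\gamma\bigl((\cR/\cS)^*\bigr).
\]
Now push this bundle to $\Gr(d,V)$. Using $\Delta_\gamma\cong\nabla_\gamma$ before and after applying (K), the last factor becomes $\Delta_\gamma((V/\cS)^*)$. The resulting bundle is
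\[
\Delta_{\alpha-(s^d)}\cS\otimes\Delta_{(d^s,\beta)}(V/\cS)\otimes\omega_{\Gr(d,V)}.
\]
If $d=0$ or $\lambda_d\ge s+d$, then (K) places its cohomology in degree $d(s+c-d)$, so $q=sd$. Otherwise the weight contains the entries $(d-e,d^s)$ with $1\le e\le s$, and there is no cohomology.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $s\ge2$, let $v\colon V\to\bk$ be nonzero, and let $\cF$ be filtered by bundles $\Delta_\lambda\cR$ with $\lambda$ admissible. Then the complex $\rH^{sd}(\cF\otimes\bw^\bullet\cR)$, with differential induced by $v$, has homology only in position $d$. That homology is naturally isomorphic to $\rH^{(s-1)d}(\Gr(c,\ker v),\cF)$.
\end{lemma}

\begin{proof}
The Koszul complex $\cF\otimes\bw^\bullet\cR$ resolves the restriction of $\cF$ to $\Gr(c,\ker v)$.

Let first $\cF=\Delta_\lambda\cR$ with $\lambda$ of rank $e$. A partition $\mu$ obtained from $\lambda$ by adding a vertical strip either has rank $e$, or has rank $e+1$ and $\mu_{e+1}=e+1$. By Lemma~\ref{lem:bott}, all terms of the Koszul complex have cohomology only in degree $se$. The homology in position $w$ is thus $\rH^{se-w}(\Gr(c,\ker v),\cF)$, which vanishes for $w\ne e$ by the same lemma.

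Since $s\ge2$, each $\rH^{sd}$ is exact on bundles of the given kind, so the first assertion follows for every $\cF$. The second page of the hypercohomology spectral sequence is then supported on the pairs $(w,q)=(d,sd)$. A differential changes $(w,q)$ by $(-u,1-u)$, so it cannot join two such pairs. Their total degrees $(s-1)d$ are distinct, which gives the second assertion.
\end{proof}

We return to the enlarged matrix, with $c\le p$. Let $Y$ be the relative spectrum of $\Sym(\cQ\otimes W)$ over $\Gr(c,V)$, and $\pi\colon Y\to\Spec R$ the projection. Then $\pi_*\cO_Y=R$ in every characteristic~\cite[Chapter~6]{We}. Let $\bar Y,\bar\cR,\bar\pi$ be the same objects over $\Gr(c+1,V)$. The image of $\bar\pi$ consists of the matrices of rank less than $s$, so we may regard $\bar\pi$ as a map to $\Spec R$.

\begin{proposition}\label{prop:pure}
Let $F$ be a fixed polynomial representation of $\GL_c$ in {\rm(1)} and of $\GL_{c+1}$ in {\rm(2)}.
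\begin{enumerate}[\rm (1)]
\item If $F$ has a Weyl filtration, then $M=\pi_*F(\cR)$ is tame and $j-i=\ell d$ on $\rH(\Phi(M))$. In particular, $R$ is tame and $A$ is pure.
\item The complex $M=\bar\pi_*(\det\bar\cR\otimes F(\bar\cR))$ is tame, and $\rH(\Phi(M))$ has level $\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Inside $\bw^\bullet(V\otimes W)\otimes\Sym(\cQ\otimes W)$ lies the subcomplex $\bw^\bullet(\cR\otimes W)$, whose differential is contraction with $-\xi$. The inclusion is a filtered quasi-isomorphism. So $K(M)$ is computed by the hypercohomology of $F(\cR)\otimes\bw^\bullet(\cR\otimes W)$, filtered by exterior degree.

The term of exterior degree $a$ has Weyl factors $\Delta_\lambda\cR$ with $|\lambda|=a+O(1)$ and $\lambda_1\le s+O(1)$. By Lemma~\ref{lem:bott}, it has cohomology only in degrees $sd$ with $d\le c$ and $a=sd+O(1)$. Thus $M$ is tame, and $\rH(\Phi(M))_{\wt d}$ is the homology of the complex
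\[
\rH^{sd}\bigl(F(\cR)\otimes\bw^\bullet(\cR\otimes W^\circ)\otimes\bw^\bullet(\cR\otimes W')\bigr).
\]
The last factor is the tensor product of the Koszul complexes of $N$ independent linear forms on $V$. Applying Lemma~\ref{lem:restrict} to them one at a time shows that the homology has degree $Nd$ in $W'$. A class of degree $j$ in $W^\circ$ therefore has $i=j+Nd-sd=j-\ell d$.

(2) By (W) we may assume that $F$ has a Weyl filtration, since passing to a left resolution only lowers levels. The factor $\det\bar\cR$ makes every partition that occurs admissible for $c+1$. The proof of (1) applies with $s-1$ in place of $s$; the last use of Lemma~\ref{lem:restrict} is allowed because $\ell\ge2$. It gives $j-i=(\ell-1)d$, which is level $0$.
\end{proof}

\subsection{Eagon--Northcott triangles}

On $Y$ the generic map factors as $V\to\cQ\to W^*$. Put
\[
U=[V\to W^*],\qquad X=[\cQ\to W^*],\qquad D=\det V\otimes\det W\,[c'],
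\]
with $U$ and $X$ in degrees $0,-1$. For a complex $\cF$ on $Y$, write $\reg\cF=\reg_A\Phi(\pi_*\cF)$.

The fiber $U(\xi)$ is the direct sum of an isomorphism and the zero map $V^\circ\to(W^\circ)^*$, on which $j=i$. The line $D$ has total degree $s+c'$ and satisfies $j-i=\ell$. So if $\pi_*\cF$ is tame, Lemma~\ref{lem:windows}(3) gives
\begin{equation}\label{eq:twists}
\reg(\Gamma^aU\otimes\cF)\le\reg\cF,\qquad
\reg(\bw^bU^*\otimes\cF)\le\reg\cF,\qquad
\reg(D\otimes\cF)=\reg\cF+1
\end{equation}
for all $a\ge0$ and $0\le b<p$.

Let $Z$ be the variety of flags $\cR\subset\bar\cR$ together with a map $V/\bar\cR\to W^*$. It has projections $\sigma\colon Z\to Y$ and $\tau\colon Z\to\bar Y$. Put $L=\bar\cR/\cR$ and $\cE_b=\det\cR\otimes\sigma_*L^b$.

\begin{lemma}\label{lem:triangles}
The following hold on $Y$.
\begin{enumerate}[\rm (1)]
\item $\Gamma^lX$ is built from $\Gamma^lU$ and the complexes $\Gamma^i\cR[1]\otimes\Gamma^{l-i}X$ with $1\le i\le l$.
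\item For every $b\in\mathbb Z$ there is a triangle
\[
D\otimes\Gamma^{c'+b}X\longrightarrow\det\cR\otimes(\Gamma^{-b}X)^*\longrightarrow\cE_b\longrightarrow{}.
\]
\item For $a\ge0$, the bundle $\det\cR\otimes\Gamma^a\cR$ is built from
\[
D\otimes\Gamma^{c'+a}U,\qquad
\Gamma^i\cR\otimes\cE_{a-i}\ \ (0\le i\le a),\qquad
D\otimes\Gamma^i\cR[1]\otimes\Gamma^{c'+a-i}X\ \ (i>a).
\]
\item For $1\le i\le c$, the bundle $\bw^i\cR$ is built from
\[
\bw^{c-i-t}U^*\otimes\det\cR\otimes(\Gamma^tX)^*[t]\qquad(0\le t\le c-i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter the divided power algebra $\Gamma V$ by the ideals $\Gamma^{\ge i}\cR\cdot\Gamma V$. Since $\cR$ maps to zero in $W^*$, this filters $\Gamma^lU$ by subcomplexes with quotients $\Gamma^i\cR\otimes\Gamma^{l-i}X$. The piece $i=0$ is the quotient $\Gamma^lU\to\Gamma^lX$.

(2) The variety $Z$ lies in the bundle of lines $L\subset\cQ$ over $Y$, where it is the zero locus of the regular cosection $L\otimes W\to\cO$. So $L^b|_Z$ has a Koszul resolution with terms $L^{b+u}\otimes\bw^uW$. The direct image of $L^a$ on $Y$ is $\Sym^{-a}\cQ^*$ for $a\le0$, is $\det\cQ\otimes\Gamma^{a-s}\cQ[1-s]$ for $a\ge s$, and is zero otherwise. Hence the subcomplex $u\le-b$ has direct image $(\Gamma^{-b}X)^*$, and the quotient has direct image $\det\cQ\otimes\det W\otimes\Gamma^{c'+b}X[c'+1]$. Now tensor with $\det\cR$. For $b=0$ this is the Eagon--Northcott complex of $W\to\cQ^*$, and the first map of the triangle is induced by $\bw^sW\to\bw^s\cQ^*$.

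(3) Let $\Sym V^*$ act on $\Gamma V$ by contraction. The factorization $W\to\cQ^*\to V^*$ gives a map of Koszul complexes whose component in homological degree $u-s$ is
\[
\det V\otimes\Gamma^{a-s+u}V\otimes\bw^uW\longrightarrow
\det V\otimes\Gamma^{a-s+u}V\otimes\bw^u\cQ^*.
\]
Its source is $D\otimes\Gamma^{c'+a}U$. Its target is $\det\cR\otimes\Gamma^a[V\to\cQ]$, which resolves $\det\cR\otimes\Gamma^a\cR$. The map respects the filtration from (1). Its $i$th graded piece is $\Gamma^i\cR$ tensored with
\[
D\otimes\Gamma^{c'+a-i}X\longrightarrow\det\cR\otimes\Gamma^{a-i}[\cQ\xrightarrow{=}\cQ].
\]
For $i>a$ the target is zero. For $i<a$ it is acyclic, so the cone is $\cE_{a-i}$ by (2). For $i=a$ the map is the Eagon--Northcott map, whose cone is $\cE_0$.

(4) We have $\bw^i\cR=\det\cR\otimes\bw^{c-i}\cR^*$, and $\cR^*$ is quasi-isomorphic to the cone of $X^*\to U^*$. Since $c-i<p$, we may apply $\bw^{c-i}$ to this cone. The result is filtered with quotients $\bw^{c-i-t}U^*\otimes\Sym^t(X^*)[t]$.
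\end{proof}

\subsection{The induction on columns}

A \defi{row complex} of length $t\ge0$ is a complex
\[
G=\Gamma^{a_1}\cR[1]\otimes\cdots\otimes\Gamma^{a_t}\cR[1],\qquad a_1,\dots,a_t\ge0.
\]

\begin{theorem}\label{thm:generic}
If $c\le p$, then $\reg_A\bk\le0$, and $\reg G\le0$ for every row complex $G$.
\end{theorem}

\begin{proof}
We use induction on $c'$. If $c'=0$, then $R=S$ and $A\simeq\bk$. Since $\dim W=s$, a Weyl factor $\Delta_\lambda\cR$ of $G[-t]\otimes\bw^\bullet(\cR\otimes W)$ has $\lambda_{t+1}\le s$. By Lemma~\ref{lem:bott} and Proposition~\ref{prop:pure}(1), $\rH(\Phi(\pi_*G))$ has weights $d\le t$ and levels $d-t\le0$.

Assume the theorem for $c'$, and let $G$ be a row complex. Each complex below has tame direct image, as one sees along the way from Proposition~\ref{prop:pure} and Lemma~\ref{lem:windows}(3). So \eqref{eq:twists} applies to it.

\smallskip\noindent\textbf{Step 1:} $\reg(G\otimes\Gamma^lX)\le0$.
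This follows from Lemma~\ref{lem:triangles}(1) and \eqref{eq:twists}, by induction on $l$ for all $G$ at once.

\smallskip\noindent\textbf{Step 2:} $\reg(G\otimes\cE_b)\le0$ for $b\ge1-c$.
By the projection formula,
\[
\pi_*(G\otimes\cE_b)=\bar\pi_*\tau_*(\det\bar\cR\otimes L^{b-1}\otimes\sigma^*G).
\]
The exact sequences $0\to\Gamma^a\cR\to\Gamma^a\bar\cR\to\Gamma^{a-1}\bar\cR\otimes L\to0$ show that $\sigma^*G$ is built from complexes $L^u\otimes F(\bar\cR)[v]$ with $u,v\ge0$ and $F$ polynomial. Now $\tau$ is a $\mathbb P^c$-bundle, and $\tau_*L^a$ is $\Sym^a\bar\cR$ for $a\ge0$ and zero for $-c\le a<0$. Since $b-1+u\ge-c$, Proposition~\ref{prop:pure}(2) shows that $\Phi(\pi_*(G\otimes\cE_b))$ has homology of level $\le0$. Apply Lemma~\ref{lem:reg}(1).

\smallskip\noindent\textbf{Step 3:} $\reg(G\otimes\det\cR)\le0$ if $G$ has positive length.
Write $G=G'\otimes\Gamma^a\cR[1]$, and let $G_i$ be the row complex $G'\otimes\Gamma^i\cR[1]$. By Lemma~\ref{lem:triangles}(3), $G\otimes\det\cR$ is built from
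\[
D[1]\otimes\Gamma^{c'+a}U\otimes G',\qquad
G_i\otimes\cE_{a-i}\ \ (i\le a),\qquad
D[1]\otimes G_i\otimes\Gamma^{c'+a-i}X\ \ (i>a).
\]
Tensoring with $D[1]$ preserves regularity, so the claim follows from Steps~1 and~2.

\smallskip\noindent\textbf{Step 4:} $\reg(G\otimes\bw^i\cR)\le0$ for $0\le i\le c$ if $G$ has positive length.
The case $i=0$ is the inductive hypothesis. For $i\ge1$, Lemma~\ref{lem:triangles}(4) and \eqref{eq:twists} reduce us to the complexes $G\otimes\det\cR\otimes(\Gamma^tX)^*[t]$ with $0\le t\le c-1$. The case $t=0$ is Step~3. For $t\ge1$, Lemma~\ref{lem:triangles}(2) builds this complex from
\[
D[t]\otimes G\otimes\Gamma^{c'-t}X\qquad\text{and}\qquad G\otimes\cE_{-t}[t].
\]
These have regularity at most $1-t$ and $-t$, by Steps~1 and~2.

\smallskip\noindent\textbf{Step 5:} adding a column.
Let $W^+=W\oplus\bk w$, so that the new variables span $V\otimes w$. The Koszul complex of $\Sym(\cQ\otimes w)$ on these variables is quasi-isomorphic to $\bigoplus_i\bw^i\cR\otimes w^i[i]$. By \eqref{eq:column}, for every row complex $G$,
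\[
\Phi^+(\pi^+_*G)\simeq\bigoplus_{i=0}^c\Phi\bigl(\pi_*(G\otimes\bw^i\cR)\bigr)\otimes w^i[i]
\]
as $A$-modules, and $w^i[i]$ has level $0$. By Step~4, this module has regularity $\le0$ over $A$ when $G$ has positive length. Taking $G=\Gamma^0\cR[1]$ gives $\reg_AA^+\le1$. Lemma~\ref{lem:reg}(2) now yields $\reg_{A^+}\bk\le0$ and $\reg_{A^+}\Phi^+(\pi^+_*G)\le0$. The row complex of length zero gives the free module $A^+$, so the theorem holds for $c'+1$.
\end{proof}

Theorems~\ref{thm:structure} and~\ref{thm:main} for the generic family follow from Theorem~\ref{thm:generic} and Propositions~\ref{prop:pure}(1), \ref{prop:descent}, and~\ref{prop:EM}.

\section{Pfaffian and Symmetric Determinantal Rings}\label{sec:forms}

This section runs the same induction for the other two families, with modules of covariants in place of bundles on a Grassmannian.

\subsection{Complexes of covariants}

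Let $E$ have dimension $f=2\ell_N$. In the Pfaffian case $E$ is symplectic, $\bG=\mathbf{Sp}(E)$, and $\eps=1$. In the symmetric case $p\ne2$, $E$ is orthogonal with invariant form $\mathsf q\in\Sym^2E$, $\bG=\mathbf{SO}(E)$, and $\eps=-1$. Write $\dim V=f+e$ with $e\ge\eps$. The number $e$ does not depend on $N$, and $B=S$ when $e=\eps$.

Put $\cO=\Sym(V\otimes E)$. In this section $\pi_*$ denotes derived $\bG$-invariants of equivariant complexes of $\cO$-modules. Tensor products of symmetric powers of $E$ have good filtrations~\cite[\S4]{AJ}, and hence no higher cohomology. So $\pi_*\cO=\cO^{\bG}=B$ by~\cite{DP}.

The invariants of a polynomial ring with a good filtration are Cohen--Macaulay~\cite{Ha2}. As $\bG$ is connected and semisimple, $B$ is also factorial, and so it is Gorenstein. The degrees of the last module in its minimal resolution are determined by its Hilbert series. They can therefore be read off in characteristic zero~\cite{JPW}, \cite[\S7.1]{SVW}: the last generator is
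\begin{equation}\label{eq:last}
(\det V)^{e-\eps}\quad\text{in homological degree}\quad e(e-\eps)/2 .
\end{equation}

Over $\cO$ the generic matrix factors as $V\to E\cong E^*\to V^*$. Put $U=[V\to V^*]$ and $X=[E\to V^*]$, in degrees $0,-1$, and
\[
C_b=[\bw^bV\to\bw^{b-1}V\otimes E\to\cdots\to\Sym^bE],
\]
in degrees $b,\dots,0$. Let $\bar C_b=C_b$ in the Pfaffian case and $\bar C_b=C_b/\mathsf qC_{b-2}$ in the symmetric case.

If $V^+=V\oplus\bk v$, then $B^+=\bigoplus_b\pi_*(\cO\otimes\Sym^bE)\otimes v^b$. The new variables $V\otimes v$ act through $V\to E$. In the symmetric case there is one more, $v^2$, which acts by the nonzerodivisor $\mathsf q$. Therefore
\begin{equation}\label{eq:newrow}
\Kos(y;B^+)\simeq\bigoplus_{b\ge0}\pi_*\bar C_b\otimes v^b .
\end{equation}

\begin{lemma}\label{lem:forms}
Put $M_l=\pi_*\Gamma^lX$.
\begin{enumerate}[\rm (1)]
\item For $l<p$, $M_l$ is built from the complexes $\Gamma^{l-b}U\otimes\pi_*C_b$ with $0\le b\le l$.
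\item Let $b\ge1$. In the Pfaffian case $\pi_*\bar C_b\simeq\det V\otimes M_{e-b}[e]$. In the symmetric case $\pi_*\bar C_b$ is built from $\det V\otimes M_{e-b}[e]$ and $\det V\otimes M_{e-b+2}[e+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cone of the evident map $[V\to E]\to U$ is homotopy equivalent to $X$. Apply $\Gamma^l=\Sym^l$, and note that $C_b=\Sym^b([V\to E][1])$.

(2) On the projective space of rank one quotients $E\to L$, let $H$ be the kernel. Let $Z$ be this projective space in the Pfaffian case, and the quadric $\mathsf q=0$ in the symmetric case. Then $Z=\bG/\mathbf P$ for a parabolic subgroup $\mathbf P$. On $Z$, the Koszul complex with terms $\cO\otimes\bw^tV\otimes L^{b-t}$ resolves $L^b\otimes\Sym(V\otimes H^*)$.

We claim that the derived invariants of its hypercohomology vanish. They equal the cohomology of $\mathbf P$ with coefficients in the fiber of $L^b\otimes\Sym(V\otimes H^*)$. Consider the central cocharacter of a Levi subgroup having weights $1,0,-1$ on $L,\ H/H^\perp,\ H^\perp$. It has positive weights on that fiber, and nonnegative weights on the coordinate ring of the unipotent radical. So it has positive weights on the Hochschild complex of the radical, and the Hochschild--Serre spectral sequence proves the claim.

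For $a\ge0$ the bundle $L^a$ on $Z$ has only global sections, and the subcomplex $t\le b$ has hypercohomology $\bar C_b$. For $a<0$ it has only top cohomology. In the Pfaffian case this is $\Gamma^{-a-f}E$, in degree $f-1$. In the symmetric case it is the kernel of the surjection $\Gamma^{2-a-f}E\to\Gamma^{-a-f}E$, in degree $f-2$. So the quotient complex $t>b$ has hypercohomology
\[
\det V\otimes\Gamma^{e-b}X[e+1],\qquad\text{respectively}\qquad
\det V\otimes\ker\bigl(\Gamma^{e-b+2}X\twoheadrightarrow\Gamma^{e-b}X\bigr)[e+2].
\]
By the claim, applying $\pi_*$ to this complex gives $\pi_*\bar C_b[1]$.
\end{proof}

\subsection{The induction on the size of the matrix}

\begin{theorem}\label{thm:forms}
If $p\ge e-\eps$, then $B$ is tame, $\reg_A\bk\le0$, and $A$ is pure.
\end{theorem}

\begin{proof}
We prove the first two assertions by induction on $e$. They are clear for $e=\eps$. Assume them for $e$, and let $p>e-\eps$. We consider the complexes $M_l$ with $0\le l\le e-\eps$. Lemma~\ref{lem:forms}(1) applies to each of them, and they include all the nonzero $M_l$ occurring in Lemma~\ref{lem:forms}(2). In particular, only boundedly many summands of \eqref{eq:newrow} have homology. Note also that $C_b$ is built from complexes $\bar C_{b'}$ with $b'\le b$, and that $\bar C_0=\cO$.

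\smallskip\noindent\emph{Tameness.}
Since $B^+$ is Gorenstein, \eqref{eq:last} shows that the total degrees in $\Tor^{S^+}(B^+,\bk)$ are $O(N)$. By \eqref{eq:newrow} and Lemma~\ref{lem:forms}(1), the same is true of $\Tor^S(M_l,\bk)$.

The two parts of Lemma~\ref{lem:forms} together build $M_l$ from complexes $P\otimes B$ and $\det V\otimes P\otimes M_{l'}$, where $P$ has generators of bounded total degree. The total degree of $\det V$ is $\ell_N+e/2$. Iterating a fixed number $u$ of times builds $M_l$ from tame complexes and from complexes whose Tor groups have total degree at least $u\ell_N-O(1)$. For $u$ large, the latter lie beyond the bound just found. So each $M_l$ is tame, and hence so are $\pi_*\bar C_b$ and $B^+$.

\smallskip\noindent\emph{Regularity.}
We apply Lemma~\ref{lem:windows}(3). The homology of $\Gamma^aU(\xi)$ has weight $0$ and level $a/2$. The line $\det V[e]$ has weight $1$ and level $1-e/2$. Fix $N$ large. We claim that
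\[
\reg_A\Phi(M_l)\le l/2,\qquad\qquad
\reg_A\Phi(\pi_*\bar C_b)\le1-b/2\quad(b\ge1).
\]
We check these bounds on $\rH(-\otimes_A^{\mathrm L}\bk)$ one weight at a time; there is no homology in negative weights. Suppose that the first bound holds in weights $<d$. Since $\det V$ has weight one, Lemma~\ref{lem:forms}(2) gives the second bound in weights $\le d$. In these weights $\Phi(\pi_*C_b)$ then has regularity at most $b/2$ for every $b\ge0$. Lemma~\ref{lem:forms}(1) now gives the first bound in weights $\le d$, which proves the claim.

The line $v^b$ has level $b/2$. So \eqref{eq:column} and \eqref{eq:newrow} give $\reg_AA^+\le1$, and Lemma~\ref{lem:reg}(2) gives $\reg_{A^+}\bk\le0$. This completes the induction.

\smallskip\noindent\emph{Purity.}
By Lemma~\ref{lem:reg}(1), $j-i\le\ell d$ on $\rH(A)$. The minimal resolution of $B$ is self-dual. By Lemma~\ref{lem:windows}(2), the degrees occurring in $\rH(A)$ are therefore symmetric under $(i,j,d)\mapsto(i_0-i,\,j_0-j,\,d_0-d)$, where by \eqref{eq:last}
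\[
d_0=e-\eps,\qquad i_0=ed_0/2,\qquad j_0=(\ell+e/2)d_0 .
\]
Since $j_0-i_0=\ell d_0$, we also have $j-i\ge\ell d$ on $\rH(A)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
The generic family was treated in \S\ref{sec:generic}. For Pfaffians $e-\eps=n-2r+1$, and for symmetric minors $e-\eps=n-r+2$. So $p>\delta$ implies the hypothesis of Theorem~\ref{thm:forms}, and Propositions~\ref{prop:descent} and~\ref{prop:EM} finish the proof.
\end{proof}

\section{Sharpness of the Bound}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. We return to the notation of the introduction for the generic family, put $s=r-1$, and let $p$ be an odd prime.

\subsection{Classes coming from Frobenius}

Let $h_u=(p-u,1^u)$, and let $\cV^{(1)}$ be the Frobenius pullback of a vector bundle $\cV$. The Cartier isomorphism gives an exact sequence~\cite[\S3]{FLS}
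\begin{equation}\label{eq:hooks}
0\to\cV^{(1)}\to\nabla_{h_0}\cV\to\nabla_{h_1}\cV\to\cdots\to\nabla_{h_{p-1}}\cV\to0 .
\end{equation}
Dually, $\cV^{(1)}$ has a left resolution with $\Delta_{h_u}\cV$ in position $u$.

\begin{lemma}\label{lem:extra}
Let $p\le n-r$, and let $d\ge1$ satisfy $0<p-2d\le s$. Put $j=d(s+d)+p$. Then $T_{i,j}\ne0$ for some $i$ with $j-i\ge sd+p-2d$.
\end{lemma}

\begin{proof}
The Tor algebra of a submatrix is a sum of weight spaces of $T$, so we may take $n=m=r+p$. On $\Gr(p+1-d,V)$ let $\cR'$ be the subbundle and $\cQ'$ the quotient, which has rank $s+d$. Write $\Theta^q(\cF)=\rH^q((\det\cQ')^d\otimes\cF)$.

The bundle $(\det\cQ')^d\otimes\nabla_{h_u}\cR'$ has weight $(d^{s+d},p-u,1^u)$. If $u<p-d$, then $1\le p-u-d\le s+d$, so it has no cohomology by (K). If $u=p-d$, the weight is dominant. If $u>p-d$, the bundle is zero. Hence \eqref{eq:hooks} gives $\Theta^{p-d}(\cR'^{(1)})\ne0$. The Frobenius pullback of the tautological sequence then gives $\Theta^{p-d-1}(\cQ'^{(1)})\ne0$. By the dual of \eqref{eq:hooks},
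\[
\Theta^{p-d-1+u}(\Delta_{h_u}\cQ')\ne0\qquad\text{for some }u\ge0 .
\]
In the exact sequences
\[
0\to\Delta_{h_a}\cQ'\to\Gamma^{p-a-1}\cQ'\otimes\bw^{a+1}\cQ'\to\Delta_{h_{a+1}}\cQ'\to0
\]
the middle term has a good filtration. So $\Theta^q(\Delta_{h_{a+1}}\cQ')\cong\Theta^{q+1}(\Delta_{h_a}\cQ')$ for $q\ge1$. It follows that $\Theta^{p-2d+2u}(\Delta_{h_{d-1}}\cQ')\ne0$.

Now let $\cR$ be the subbundle on $\Gr(p+1,V)$, and let $\lambda=h_{d-1}+((s+d)^d)$. Then $|\lambda|=j$ and $\lambda_1=m$. On the variety of flags $\cR'\subset\cR$, the bundle $\cS=\cR/\cR'$ has rank $d$, and
\[
\nabla_\lambda\cS=\Sym^{p-d}\cS\otimes(\det\cS)^{s+d+1}=\Delta_\lambda\cS .
\]
By (K), the direct images of this bundle on the two Grassmannians are $\nabla_\lambda\cR$ and $(\det\cQ')^d\otimes\Delta_{h_{d-1}}\cQ'[-sd]$. So $\nabla_\lambda\cR$ has nonzero cohomology in some degree $\ge sd+p-2d$.

By (W), $\nabla_\lambda\cR$ has a finite left resolution by sums of summands of $\bw^j(\cR\otimes W)$. Thus $\rH^q(\bw^j(\cR\otimes W))\ne0$ for some $q\ge sd+p-2d$. This group is $T_{j-q,j}$.
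\end{proof}

\subsection{Failure of Koszulity and of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorems~\ref{thm:main} and~\ref{thm:structure}, we may assume $p\le n-r$.

(1) Take $d=(p-1)/2$ in Lemma~\ref{lem:extra}. It gives $T_{i,j}\ne0$ with $j=sd+(d+1)^2$ and $j-i>sd$. In characteristic zero, $j-i>sd$ forces $j\ge s(d+1)+(d+1)^2$ by Lascoux's theorem. So the Koszul homology over $\mathbb Z$ has $p$-torsion in internal degree $j$. By universal coefficients, $T$ is nonzero there in two consecutive homological degrees. Since $s\ge2$, one of these groups has nonintegral strand degree. As the smallest positive strand degree is one, $T$ is not generated in a single strand degree, and it is not Koszul.

(2) Under either hypothesis we now have $p\le r$. Kurano proved that over any field the relations among the minors are generated by linear ones~\cite{Ku}. So $T_1$ and $T_2$ lie in internal degrees $r$ and $r+1$; let $b_1,b_2$ be their dimensions. Lemma~\ref{lem:extra} with $d=1$ gives $T_{i,r+p}\ne0$ for some $i\le3$, and hence
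\[
T_{3,r+p}\ne0,\qquad r+2<r+p<2r+1 .
\]
For degree reasons, $T_1^2=0$ and $T_1T_2\subseteq T_{3,2r+1}$.

The second page of the Eilenberg--Moore spectral sequence is $\bw^\bullet S_1\otimes\Tor^T(\bk,\bk)$ whether or not $T$ is Koszul, since $T$ acts trivially on $\bw^\bullet S_1$ for degree reasons. Bar degree $a$ contributes only in homological degrees $\ge2a$. So a higher differential affecting degrees $\le4$ would run from bar degree $2$ to bar degree $0$, which internal degrees exclude. Therefore
\[
\frac{\rP^R_\bk(t)}{(1+t)^{mn}}
=1+b_1t^2+b_2t^3+\bigl(b_1^2+\dim T_3/T_1T_2\bigr)t^4+\cdots .
\]
Formula \eqref{eq:formula} predicts the same expansion with $\dim T_{3,r+2}$ in place of $\dim T_3/T_1T_2$. But $T_3/T_1T_2$ contains $T_{3,r+2}\oplus T_{3,r+p}$. So $\dim\Tor_4^R(\bk,\bk)$ is strictly larger than \eqref{eq:formula} predicts. By semicontinuity, $b_1$, $b_2$, and $\dim T_{3,r+2}$ are at least their values in characteristic zero, where \eqref{eq:formula} holds. Hence $\dim\Tor_4^R(\bk,\bk)$ also exceeds its characteristic zero value.
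\end{proof}

\begin{thebibliography}{JPW}

\bibitem[AJ]{AJ} H.~H. Andersen and J.~C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. \textbf{269} (1984), 487--525.

\bibitem[Av]{Av1} L.~L. Avramov, \emph{Small homomorphisms of local rings}, J. Algebra \textbf{50} (1978), 400--453.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[Do]{Do} S. Donkin, \emph{On Schur algebras and related algebras, II}, J. Algebra \textbf{111} (1987), 354--364.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[FLS]{FLS} V. Franjou, J. Lannes, and L. Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994), 513--538.

\bibitem[Ha1]{Ha1} M. Hashimoto, \emph{Determinantal ideals without minimal free resolutions}, Nagoya Math. J. \textbf{118} (1990), 203--216.

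\bibitem[Ha2]{Ha2} M. Hashimoto, \emph{Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}, Math. Z. \textbf{236} (2001), 605--623.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[JPW]{JPW} T. J\'ozefiak, P. Pragacz, and J. Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque \textbf{87--88} (1981), 109--189.

\bibitem[Ku]{Ku} K. Kurano, \emph{The first syzygies of determinantal ideals}, J. Algebra \textbf{124} (1989), 414--436.

\bibitem[La]{La} A. Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978), 202--237.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Amer. Math. Soc., 2005.

\bibitem[SS]{SS} S.~V Sam and A. Snowden, \emph{Cohomology of flag supervarieties and resolutions of determinantal ideals. II}, arXiv:2412.20797.

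\bibitem[SVW]{SVW} S.~V Sam, K. VandeBogert, and J. Weyman, \emph{Hook algebras and determinantal varieties}, arXiv:2610.12675.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
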